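\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cases}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Eventual convexity for singular Neumann problems]{Eventual convexity and sharp convergence rates for singular Neumann problems in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $u_t=f(g(u_x)u_{xx})$ on a bounded interval with infinite outward slope at both ends, a model for a curve that meets two walls at zero contact angle. Kagaya and Liu proved convergence to a traveling wave for convex initial values and predicted that every solution eventually becomes convex. We confirm this prediction and prove convergence for all continuous initial values. The functions $f$ and $g$ need only be continuous, and our decay condition on $g$ is necessary and sufficient for solutions to exist. We also determine the longest waiting time for convexity, to leading order in general and up to a bounded error for odd $f$, and we obtain the optimal exponential rate of convergence.
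\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Given $b>0$, $f,g\in C(\R)$ and $u_0\in C([-b,b])$, we consider the problem
\begin{numcases}{}
u_t=f(g(u_x)u_{xx}) & in $Q:=(-b,b)\times(0,\infty)$, \label{eq}\\
u_x(\pm b,t)=\pm\infty & for $t>0$, \label{bdry}\\
u(\cdot,0)=u_0 & in $[-b,b]$. \label{init}
\end{numcases}
The model case is
\begin{equation}\label{power}
f(s)=|s|^{\gamma-1}s,\qquad g(p)=(1+p^2)^{\frac{1-3\gamma}{2\gamma}},\qquad \gamma>1,
\end{equation}
in which the graph of $u$ moves by the $\gamma$-th power of its curvature and stays tangent to the walls $x=\pm b$. For quasilinear equations with positive contact angles, convergence to a traveling wave is a classical result of Altschuler and Wu \cite{AW}.

Kagaya and Liu \cite{KL} developed a viscosity theory for \eqref{eq}--\eqref{init} under the following assumptions.
\begin{itemize}
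\item[(A1)] $f$ is an increasing homeomorphism of $\R$ with $f(0)=0$.
\item[(A2)] $g>0$, and for some $\alpha>2$ the function $|p|^\alpha g(p)$ has finite positive limits as $p\to\pm\infty$.
\end{itemize}
They proved well-posedness, as well as nonexistence when $\alpha\le2$. Their result on large time behavior \cite[Theorem 1.4]{KL} states that $u$ converges uniformly to a traveling wave if, in addition, $u_0$ is convex, $g$ is Lipschitz and $f^{-1}$ is Lipschitz away from $0$. The proof is by compactness and gives no rate. They asked whether the convexity of $u_0$ can be dropped, and stated the expectation that every solution becomes convex in finite time.

Convexity is also assumed by Choi, Choi and Daskalopoulos \cite{CCD}, who proved local smooth convergence to a translator for complete curves in a strip moving by a power of curvature. The related singular Dirichlet problem for \eqref{eq} is treated by Kagaya \cite{Ka}, who leaves its asymptotics open. For closed embedded curves, convexification is Grayson's theorem \cite{Gr}, recently extended to signed powers of curvature by Huang and Wang \cite{HW}. These results do not cover the present question. Here the equation degenerates at the walls, where concave arcs can survive for a long time, and it cannot be differentiated because $f$ and $g$ are merely continuous.

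\subsection{Main results}
We replace (A2) by the weaker condition
\begin{itemize}
\item[(A2*)] $g>0$ and $M:=\int_\R|p|\,g(p)\,dp<\infty$.
\end{itemize}
This is exactly the range in which the problem can be solved.

\begin{thm}[Sharp condition for well-posedness]\label{thm:exist}
Assume (A1), and let $g\in C(\R)$ be positive and $u_0\in C([-b,b])$. Then \eqref{eq}--\eqref{init} has a viscosity solution $u\in C(\ol Q)$ if and only if (A2*) holds. The solution is unique.
\end{thm}

From now on (A1) and (A2*) are assumed unless we say otherwise. Set
\[
G(p)=\int_{-\infty}^p g,\quad A=\int_\R g,\quad k=\frac{A}{2b},\quad c=f(k),\quad
H=\max_\pm\int_0^\infty p\,g(\pm p)\,dp .
\]
The traveling wave is $W(x)+ct$, where $G(W_x)=k(x+b)$ and $\min W=0$. Its oscillation is $H/k$. We call $\kappa_u:=g(u_x)u_{xx}=G(u_x)_x$ the \emph{curvature} of $u$, so that $W$ has constant curvature $k$.

For $0<\kappa_1\le\kappa_2$, let $\cC(\kappa_1,\kappa_2)$ be the set of $v\in C([-b,b])\cap C^1((-b,b))$ for which $\theta=G(v_x)$ extends to a Lipschitz function on $[-b,b]$ with
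\[
\theta(-b)=0,\qquad\theta(b)=A,\qquad \kappa_1\le\theta_x\le\kappa_2\quad\text{a.e.}
\]
Such functions are strictly convex, locally $C^{1,1}$, and satisfy $v_x\to\pm\infty$ as $x\to\pm b$. Our principal result answers both questions of \cite{KL}.

\begin{thm}[Eventual convexity and large time asymptotics]\label{thm:main}
Let $u$ be the solution of \eqref{eq}--\eqref{init}, where $u_0\in C([-b,b])$ and $\osc u_0\le L$. For $\kappa>0$, $\kappa\ne k$, put
\[
\tau(\kappa)=\frac{L+H/k+H/\kappa}{|f(\kappa)-c|}.
\]
\begin{enumerate}
\item[(i)] If $0<\kappa_1<k<\kappa_2$ and $t>\max\{\tau(\kappa_1),\tau(\kappa_2)\}$, then $u(\cdot,t)\in\cC(\kappa_1,\kappa_2)$. In particular, $u(\cdot,t)$ is strictly convex for all $t>\inf_{0<\kappa<k}\tau(\kappa)$.
\item[(ii)] There is $m\in\R$ such that the quantities
\begin{gather*}
D(t)=\|u(\cdot,t)-W-ct-m\|_{L^\infty(-b,b)},\\
K(t)=\|\kappa_u(\cdot,t)-k\|_{L^\infty(-b,b)},\qquad S(t)=\|f(\kappa_u(\cdot,t))-c\|_{L^\infty(-b,b)}
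\end{gather*}
satisfy $D(t)+K(t)+tS(t)\to0$ as $t\to\infty$. The convergence is uniform over all $u_0$ with $\osc u_0\le L$.
\end{enumerate}
\end{thm}

Thus $u_t=c+o(1/t)$ up to the boundary, for every admissible $f$ and $g$. We next show that the waiting time in (i) is asymptotically optimal. For $L>0$ let
\[
T(L)=\sup\{t\ge0:\ u(\cdot,t)\text{ is not convex for some $u_0$ with }\osc u_0\le L\}.
\]

\begin{thm}[Waiting time for convexity]\label{thm:time}
We have $cT(L)\ge L-H/k$ for all $L>0$, and $T(L)/L\to1/c$ as $L\to\infty$. If $f$ is odd, then
\[
|cT(L)-L|\le H/k\qquad\text{for all }L>0.
\]
\end{thm}

The speed of convergence depends on the behavior of $f$ at the single point $k$. Let $\omega$ be a continuous, strictly increasing function on $[0,\infty)$ with $\omega(0)=0$. Define $\rho(t)$ by $\int_{\rho(t)}^1ds/\omega(s)=t$, and set $\rho(t)=0$ if $t\ge\int_0^1ds/\omega(s)$.

\begin{thm}[Rates of convergence]\label{thm:rate}\mbox{}
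\begin{enumerate}
\item[(i)] If $|f(s)-c|\ge\omega(|s-k|)$ for $s$ near $k$, then every solution satisfies $D(t)+K(t)\le C\rho(t/C)$ for some $C>0$ and all large $t$.
\item[(ii)] If $|f(s)-c|\le\omega(|s-k|)$ for $s$ near $k$, then some solution satisfies $D(t)\ge\rho(Ct)/C$ for some $C>0$ and all large $t$.
\end{enumerate}
\end{thm}

Suppose, for example, that $|f(s)-c|$ is comparable to $|s-k|^q$ near $k$. If $q<1$, every solution coincides with a traveling wave after a finite time. If $q=1$, the convergence is exponential. If $q>1$, the optimal rate is $t^{-1/(q-1)}$. Since $D(t)\le\int_t^\infty S$, the last case shows that $S(t)=o(1/t)$ cannot be improved to $O(t^{-1-\vep})$ with $\vep>0$ independent of $f$. Under the hypothesis on $f^{-1}$ made in \cite{KL}, part (i) always gives exponential convergence.

To identify the exponent, let
\begin{equation}\label{mu}
\mu=\min\Big\{\int_\R\frac{y_p^2}{g}\,dp:\ y(\pm\infty)=0,\ \int_\R y^2\,dp=1\Big\}.
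\end{equation}
There is a unique positive minimizer $\psi$, and $\varphi=-\psi_p/(\mu g)$ is a bounded increasing solution of $-\varphi_{pp}=\mu g\varphi$; see Lemma \ref{lem:spec}.

\begin{thm}[Optimal exponent and first correction]\label{thm:exp}
Assume that $f$ is differentiable at $k$ with $f'(k)>0$, and let $\lambda=k^2f'(k)\mu$.
\begin{enumerate}
\item[(i)] Every solution satisfies $D(t)+K(t)=O(e^{-\nu t})$ for all $\nu<\lambda$. For some solution, $t^{-1}\log D(t)\to-\lambda$.
\item[(ii)] Assume also that $f(s)=c+f'(k)(s-k)+O(|s-k|^{1+\delta})$ for some $\delta\in(0,1]$. Then every solution satisfies $K(t)=O(e^{-\lambda t})$, and there is $a\in\R$ such that
\[
u(x,t)=W(x)+ct+m+ae^{-\lambda t}\varphi(W_x(x))+o(e^{-\lambda t})
\]
uniformly in $x\in(-b,b)$. For some solution, $a\neq0$.
\end{enumerate}
\end{thm}

For the flow \eqref{power}, $f$ is odd and smooth at $k$. Hence the strongest conclusions of Theorems \ref{thm:time} and \ref{thm:exp} apply, with $\lambda=\gamma k^{\gamma+1}\mu$. When $f$ is not odd, we do not decide whether $cT(L)-L$ is bounded.

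The proofs use traveling waves of all widths, not only the one that fits the strip. If the curvature of $u$ is less than $\kappa<k$ somewhere, then the difference between $u$ and a tangent wave of curvature $\kappa$ has a local maximum. Such a maximum cannot be created at the boundary, so it can be followed back to $t=0$, and its height does not drop along the way. This is impossible for large times, because $u$ rises with speed $c>f(\kappa)$.

The argument belongs to the Sturmian theory of Matano \cite{Ma} and Angenent \cite{An}. The idea of deducing eventual convexity properties from intersection comparison with a family of explicit solutions appears in Galaktionov and V\'azquez \cite{GV}. See also Sobnack and Topping \cite{ST} for explicit waiting times in curve shortening flow. We give a form of the argument that needs only the weak comparison principle and accommodates \eqref{bdry}. We then combine it with the Legendre transform to obtain Proposition \ref{prop:key}, on which the upper bounds for the rates rest.

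\subsection{Organization of the paper}
Section \ref{sec:def} recalls the notion of solution and describes the waves. Section \ref{sec:cp} contains the comparison tools. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}, and Theorems \ref{thm:main}(i) and \ref{thm:time} in Section \ref{sec:convex}. The remaining assertions are proved in Section \ref{sec:large}. The appendix deals with \eqref{mu}.

\section{Definition of viscosity solutions}\label{sec:def}

We use the definition of \cite{KL}, whose boundary condition goes back to Lasry and Lions \cite{LL}. We need it on an arbitrary compact interval $I$. All intervals below have positive length.

\begin{defi}[Solutions on an interval]\label{def}
An upper semicontinuous function $u:I\times[0,\infty)\to\R$ is a \emph{subsolution on $I$} if, for every $\phi\in C^2(\R^2)$, the inequality $\phi_t\le f(g(\phi_x)\phi_{xx})$ holds at each local maximum point of $u-\phi$ in $\inte I\times(0,\infty)$.

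A lower semicontinuous function $u$ is a \emph{supersolution on $I$} if, for every such $\phi$, the opposite inequality holds at each local minimum point of $u-\phi$ in $\inte I\times(0,\infty)$, and $u-\phi$ has no local minimum point on $\partial I\times(0,\infty)$.

A \emph{solution on $I$} is a function with both properties.
\end{defi}

Subsolutions are subject to no boundary condition. In particular, a solution on $I$ is a subsolution on every subinterval.

For $\kappa>0$ and $\xi\in\R$, define $V$ on $I_V=[\xi,\xi+A/\kappa]$ by $G(V_x)=\kappa(x-\xi)$ and $\min V=0$. We call $V$ a \emph{wave of curvature $\kappa$}. Since $V(x)=\kappa^{-1}\int_0^{V_x(x)}pg(p)\,dp$, condition (A2*) gives
\[
V\in C(I_V)\cap C^2(\inte I_V),\qquad 0\le V\le H/\kappa .
\]
The function $V+f(\kappa)t$ is a solution on $I_V$. For each $\kappa$, we can choose $\xi$ so that $V$ has a prescribed slope at a prescribed point.

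\section{Comparison principles}\label{sec:cp}

We rely on the following result, which requires no decay of $g$.

\begin{thm}[Comparison principle, {\cite[Theorem 3.1]{KL}}]\label{thm:cp}
Assume (A1) and let $g\in C(\R)$ be nonnegative. Let $u$ be a locally bounded subsolution and $v$ a supersolution on $I$. Suppose that $u(\cdot,0)$ is continuous, and that at each point of $\partial I\times(0,\infty)$ the value of $u$ equals its upper limit from the interior. If $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ on $I\times[0,\infty)$.
\end{thm}

Comparison with vertical translates of $W+ct$ shows that a solution of \eqref{eq}--\eqref{init} satisfies
\begin{equation}\label{basic}
\min u_0-H/k+ct\le u(x,t)\le\max u_0+H/k+ct .
\end{equation}

\begin{lem}[Local comparison]\label{lem:local}
Let $v$ be a solution on $I_0$ and let $J\subset I_0$ be a compact interval. Let $\tilde v\in C(J\times[0,\infty))$ solve \eqref{eq} in $\inte J\times(0,\infty)$ in the viscosity sense, and let $0\le s<t$.
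\begin{enumerate}
\item[(a)] If $\tilde v\le v$ on $J\times\{s\}$ and $\tilde v<v$ on $(\partial J\setminus\partial I_0)\times[s,t]$, then $\tilde v\le v$ on $J\times[s,t]$.
\item[(b)] If $J\subset\inte I_0$, the same holds with the three inequalities reversed.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose a smooth nondecreasing function $\chi$ of time that vanishes on $[s,t]$ and satisfies $\tilde v-\chi<v$ on $(\partial J\setminus\partial I_0)\times[s,\infty)$. The function equal to $\max\{\tilde v-\chi,v\}$ over $J$ and to $v$ elsewhere is a continuous subsolution on $I_0$ after time $s$. It equals $v$ at time $s$, so Theorem \ref{thm:cp} applies.

(b) Argue in the same way with $\min\{\tilde v+\chi,v\}$. The glued function is a supersolution on $I_0$, because it equals $v$ near $\partial I_0$.
\end{proof}

Let $w\in C(I\times[0,\infty))$ and let $J\subset I$ be a compact interval. We say that $w$ obeys the \emph{maximum principle on $J$} if, for all $a\in\R$ and $0\le s<t$, the conditions
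\[
w\le a\ \text{ on }J\times\{s\},\qquad w<a\ \text{ on }(\partial J\setminus\partial I)\times[s,t]
\]
imply $w\le a$ on $J\times\{t\}$. It obeys the \emph{minimum principle on $J$} if $-w$ obeys the maximum principle there.

\begin{defi}[Peaks]
Let $\Sigma\subset\partial I$. The pair $(w,\Sigma)$ is \emph{admissible} if $w$ obeys the maximum principle on every $J$ with $J\cap\partial I\subset\Sigma$, and the minimum principle on every $J\ne I$ with $J\cap\Sigma=\emptyset$.

Given levels $a_1<a_2$, a point $x\in I$ is a \emph{peak at time $t$} if $w(x,t)\ge a_2$ and, for each $e\in\partial I\setminus\Sigma$, the closed segment from $x$ to $e$ contains a point $y_e$ with $w(y_e,t)\le a_1$.
\end{defi}

A peak never lies in $\partial I\setminus\Sigma$. Any strict local maximum point $x\in\inte I$ of $w(\cdot,t)$ is a peak for $a_2=w(x,t)$ and a suitable $a_1$.

\begin{lem}[Backward persistence of peaks]\label{lem:peak}
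Let $(w,\Sigma)$ be admissible and fix $a_1<a_2$. If there is a peak at time $t$, then there is a peak at every time $s\in[0,t]$. It can be chosen to be a local maximum point of $w(\cdot,s)$ relative to $I$.
\end{lem}

\begin{proof}
By compactness, the set of times at which a peak exists is closed. For the first assertion it is therefore enough to show that a peak $x$ at a time $t_1>0$ yields a peak at all times $s<t_1$ close to $t_1$.

Put $a=(a_1+a_2)/2$. Let $J$ be the closure of the component of $\{w(\cdot,t_1)>a\}$ containing $x$. For $e\in\partial I\setminus\Sigma$, let $J_e$ be the closure of the component of $\{w(\cdot,t_1)<a\}$ containing $y_e$. Since $y_e\notin J$, we have $e\notin J$, and thus $J\cap\partial I\subset\Sigma$. Since $x\notin J_e$, the interval $J_e$ misses the endpoint of $I$ opposite to $e$. Hence $J_e\ne I$ and $J_e\cap\Sigma=\emptyset$. Moreover, $J$ and $J_e$ have disjoint interiors, and $J_e$ lies on the side of $J$ facing $e$.

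At the endpoints of $J$ and $J_e$ that are not in $\partial I$, we have $w(\cdot,t_1)=a$. If $s$ is close to $t_1$, then $a_1<w<a_2$ at these points throughout $[s,t_1]$. If $w(\cdot,s)<a_2$ on $J$, the maximum principle with a level slightly below $a_2$ would give $w(x,t_1)<a_2$. Hence $w(x',s)\ge a_2$ for some $x'\in J$. Likewise, the minimum principle gives $y_e'\in J_e$ with $w(y_e',s)\le a_1$. Thus $x'$ is a peak at time $s$.

For the last assertion, form the interval $J$ at time $s$ and maximize $w(\cdot,s)$ over it.
\end{proof}

\begin{cor}[Differences of solutions]\label{cor:diff}
Let $v_1,v_2$ be solutions on $I_1,I_2$, and let $w=v_1-v_2$ on the interval $I=I_1\cap I_2$.
\begin{enumerate}
\item[(a)] If $\Sigma\subset\partial I\cap\partial I_2$ and $\partial I\setminus\Sigma\subset\partial I_1$, then $(w,\Sigma)$ is admissible. In particular, one may take $\Sigma=\partial I\cap\partial I_2$.
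\item[(b)] Suppose that $\min I\in\partial I_1$ and $\max I\in\partial I_2$. If $w(\cdot,0)$ is nonincreasing, then so is $w(\cdot,t)$ for all $t>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma \ref{lem:local}(a) gives the maximum principle when applied with $I_0=I_2$, and the minimum principle when applied with $I_0=I_1$. For (b), take $\Sigma=\{\max I\}$. With this choice, $w(\cdot,t)$ fails to be nonincreasing exactly when it has a peak for some pair of levels.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Uniqueness follows from Theorem \ref{thm:cp}.

\underline{\textit{Step 1. Existence under (A2*).}}
We follow the Perron argument of \cite[Proposition 4.1]{KL}, with different barriers. Let $\ol v=W+ct+\max u_0$. Let $\mathcal S$ be the set of supersolutions $v\le\ol v$ on $[-b,b]$ with $v(\cdot,0)\ge u_0$, and let $u=\inf\mathcal S$.

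Fix $x_0\in[-b,b]$ and $\vep>0$. If $P$ and then $P'$ are chosen large, the function $u_0(x_0)-\vep-P(x-x_0)^2-P't$ is a subsolution lying below $u_0$ at $t=0$. It therefore lies below $u$.

Next take a wave $V$ of curvature $\kappa\ge H/\vep$ such that $I_V\subset[-b,b]$ is a relative neighborhood of $x_0$ on which $u_0\le u_0(x_0)+\vep$. The function equal to
\[
\min\{\ol v,\ u_0(x_0)+\vep+V+f(\kappa)t\}
\]
over $I_V$ and to $\ol v$ elsewhere is lower semicontinuous. It belongs to $\mathcal S$, because $V$ cannot be touched from below at $\partial I_V$. These two barriers show that $u$ is locally bounded and that its semicontinuous envelopes $u_*,u^*$ both equal $u_0$ at $t=0$.

By \cite[Section 4]{CIL}, $u_*$ satisfies the supersolution inequality in $Q$. Suppose that $u_*-\phi$ has a local minimum at $(b,t_1)$ with $t_1>0$. The minimum becomes strict when $\phi$ is replaced by
\[
\phi_\delta=\phi+\delta(x-b)+\delta^{-1}(x-b)^2-(t-t_1)^2,\qquad\delta>0 .
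\]
Hence there are $v_j\in\mathcal S$ such that $v_j-\phi_\delta$ has local minima at points tending to $(b,t_1)$. These points lie in $Q$, so in the limit $\phi_t\ge f(g(\phi_x+\delta)(\phi_{xx}+2/\delta))$ at $(b,t_1)$. This is false for small $\delta$. The end $-b$ is treated symmetrically, so $u_*\in\mathcal S$.

The usual bump construction \cite[Section 4]{CIL} changes a function only on a compact subset of $Q$. It therefore shows that $u^*$ is a subsolution. Let $\tilde u$ be the upper semicontinuous envelope of $u|_Q$ on $\ol Q$. Then $u_*\le\tilde u$, and Theorem \ref{thm:cp} gives $\tilde u\le u_*$. Thus $u_*$ is a continuous solution.

\underline{\textit{Step 2. Nonexistence.}}
Suppose that $\int_0^\infty pg(p)\,dp=\infty$, the other case being symmetric, and that a solution $u$ exists. Given $\kappa>0$, choose $P>0$ with $h:=\kappa^{-1}\int_0^Ppg(p)\,dp>f(\kappa)$. Solve $g(V_x)V_{xx}=\kappa$ to the left of $b$, with $V(b)=0$ and $V_x(b)=P$, until the slope vanishes. At that point $V=-h$, and we continue $V$ further to the left by this constant. Then
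\[
\min u_0+\max\big\{0,\ V(x)+f(\kappa)\min\{t,1\}\big\}
\]
is a continuous subsolution on $[-b,b]$, since the second entry of the maximum is negative where $V=-h$. Comparison yields $u(b,1)\ge\min u_0+f(\kappa)$ for every $\kappa>0$, which is absurd.
\end{proof}

\section{Eventual convexity}\label{sec:convex}

\subsection{Curvature bounds}
Let $u$ be the solution of \eqref{eq}--\eqref{init}. We say that $\kappa_u(\cdot,t)\ge\kappa$ in the viscosity sense if $g(\phi_x)\phi_{xx}\ge\kappa$ wherever a $C^2$ function $\phi(x)$ touches $u(\cdot,t)$ from above in $(-b,b)$. Upper bounds are defined by touching from below.

\begin{lem}[Regularity and preservation of curvature bounds]\label{lem:reg}
Let $0<\kappa_1\le\kappa_2$ and $s\ge0$.
\begin{enumerate}
\item[(a)] If $\kappa_1\le\kappa_u(\cdot,t)\le\kappa_2$ in the viscosity sense for all $t>s$, then $u(\cdot,t)\in\cC(\kappa_1,\kappa_2)$ for all $t>s$.
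\item[(b)] If $u(\cdot,s)\in\cC(\kappa_1,\kappa_2)$, then $u(\cdot,t)\in\cC(\kappa_1,\kappa_2)$ and
\begin{equation}\label{lip}
f(\kappa_1)h\le u(\cdot,t+h)-u(\cdot,t)\le f(\kappa_2)h
\end{equation}
for all $t\ge s$ and $h\ge0$. Moreover, $u_t=f(\kappa_u)$ a.e.\ in $(-b,b)\times(s,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The lower bound makes $u(\cdot,t)$ convex, hence locally Lipschitz. The upper bound then makes it locally semiconcave. So it is locally $C^{1,1}$, and $\theta=G(u_x)$ satisfies $\kappa_1\le\theta_x\le\kappa_2$ a.e. Uniform convergence of differentiable convex functions to a differentiable limit implies convergence of their derivatives. Together with the Lipschitz bound in $x$, this shows that $\theta$ is continuous on $[-b,b]\times(s,\infty)$.

Suppose that $\theta(b,t_1)<A$ for some $t_1>s$. Then there is $P$ such that $u_x\le P$ in $(-b,b)$ for all $t$ near $t_1$. For small $\vep>0$, the function $u-Px+(t-t_1)^2/\vep$ then has a local minimum on $\{x=b\}$, contrary to Definition \ref{def}. Hence $\theta(b,\cdot)=A$, and similarly $\theta(-b,\cdot)=0$.

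(b) Fix $x_0\in(-b,b)$, and let $V_i$ be the wave of curvature $\kappa_i$ with slope $u_x(x_0,s)$ at $x_0$. Comparing $G(u_x(\cdot,s))$ with the affine functions $G((V_i)_x)$, we find that $I_{V_2}\subset[-b,b]\subset I_{V_1}$. We also find that $x_0$ is a global minimum point of $u(\cdot,s)-V_1$ and a global maximum point of $u(\cdot,s)-V_2$. Theorem \ref{thm:cp}, applied on $[-b,b]$ and on $I_{V_2}$, gives \eqref{lip} at $(x_0,s)$. Since $x_0$ is arbitrary, comparison of $u$ with its time translates gives \eqref{lip} for all $t\ge s$.

We now argue as in \cite[Section 4]{KL}. Let $u(\cdot,t_1)-\phi$ have a strict local maximum at $x_1\in(-b,b)$, where $t_1>s$. Then $u-\phi-(t-t_1)^2/\vep$ has local maxima at points $(x_\vep,t_\vep)\to(x_1,t_1)$. By \eqref{lip} and the subsolution property,
\[
f(\kappa_1)\le2(t_\vep-t_1)/\vep\le f\big(g(\phi_x(x_\vep))\phi_{xx}(x_\vep)\big).
\]
Hence $\kappa_u(\cdot,t_1)\ge\kappa_1$ in the viscosity sense. The upper bound is symmetric, and (a) applies.

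Finally, $u_t$ and $u_{xx}$ are locally bounded. Let $(x_1,t_1)$ be a Lebesgue point of both with respect to parabolic rectangles. The functions
\[
h^{-2}\big(u(x_1+hx,t_1+h^2t)-u(x_1,t_1)-hx\,u_x(x_1,t_1)\big)
\]
are locally equi-Lipschitz, and their only possible limit as $h\to0$ is $u_t(x_1,t_1)t+u_{xx}(x_1,t_1)x^2/2$. So $u$ has a parabolic Taylor expansion at $(x_1,t_1)$, and \eqref{eq} holds there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Suppose that $\phi$ touches $u(\cdot,t)$ from above at $x_1\in(-b,b)$ and that $g(\phi_x)\phi_{xx}<\kappa_1$ there. Let $V$ be the wave of curvature $\kappa_1$ with $V_x(x_1)=\phi_x(x_1)$, and let $w=u-V-f(\kappa_1)t$. Since $V_{xx}(x_1)>\phi_{xx}(x_1)$, the function $w(\cdot,t)$ has a strict local maximum at $x_1$. By Corollary \ref{cor:diff}(a) and Lemma \ref{lem:peak},
\[
w(x_1,t)\le\max w(\cdot,0)\le\max u_0 .
\]
On the other hand, \eqref{basic} gives
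\[
w(x_1,t)\ge\min u_0-H/k-H/\kappa_1+(c-f(\kappa_1))t .
\]
Therefore $t\le\tau(\kappa_1)$.

Suppose next that $\phi$ touches from below and $g(\phi_x)\phi_{xx}>\kappa_2$ at $x_1$. We use the tangent wave $V$ of curvature $\kappa_2$ and $w=V+f(\kappa_2)t-u$. The same reasoning gives
\[
(f(\kappa_2)-c)t-\max u_0-H/k\le w(x_1,t)\le H/\kappa_2-\min u_0,
\]
so $t\le\tau(\kappa_2)$. Lemma \ref{lem:reg}(a) now yields the first assertion. The second follows because $\tau(\kappa_2)\to0$ as $\kappa_2\to\infty$.
\end{proof}

\subsection{The waiting time}

\begin{proof}[Proof of Theorem \ref{thm:time}]
\underline{\textit{Step 1. Lower bound.}}
Let $t_1>0$ be such that $4\vep:=L-H/k-ct_1>0$. For small $\delta>0$ put $x_2=b-\delta$ and $x_1=x_2-\delta^2$. Let $u_0$ equal $0$ on $[-b,x_1]$ and $L$ on $[x_2,b]$, and be affine in between. We show that $u(\cdot,t_1)$ is not convex.

The wave on $[-b,x_1]$ has curvature $\kappa=A/(x_1+b)$, which tends to $k$ as $\delta\to0$. Comparison on that interval gives, for small $\delta$,
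\[
u(x_1,t_1)\le H/\kappa+f(\kappa)t_1\le L-3\vep .
\]

Choose $\eta>0$ with $f(-\eta)t_1\ge-\vep$, and for small $x\ge0$ let $U(x)=\int_0^xG^{-1}(A-\eta\sigma)\,d\sigma$. This is finite by (A2*), and $g(U_x)U_{xx}=-\eta$ and $U_x(0+)=\infty$. For small $\delta$ we have $U\le\vep$ on $[0,\delta]$. Consider the function equal to $u$ for $x<x_2$ and to
\[
\max\{u,\ L-\vep+U(x-x_2)+f(-\eta)t\}
\]
for $x\ge x_2$. It is upper semicontinuous, continuous near $x=\pm b$, and equal to $u_0$ at $t=0$. It is a subsolution, because $U$ cannot be touched from above at $0$. By Theorem \ref{thm:cp} it lies below $u$, whence $u(x_2,t_1)\ge L-2\vep$.

The chord of $u(\cdot,t_1)$ over $[x_1,x_2]$ thus has slope at least $\vep/\delta^2$. Convexity would force $u(b,t_1)\ge L-2\vep+\vep/\delta$, which contradicts \eqref{basic} for small $\delta$. Hence $cT(L)\ge L-H/k$.

\underline{\textit{Step 2. Asymptotics.}}
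Theorem \ref{thm:main}(i) gives $\limsup_{L\to\infty}T(L)/L\le1/(c-f(\kappa))$ for each $\kappa\in(0,k)$. Letting $\kappa\to0$ and using Step 1, we get $T(L)/L\to1/c$.

\underline{\textit{Step 3. Odd $f$.}}
We use a point reflection, in the spirit of Alexandrov's method. If $u(\cdot,t_1)$ is not convex, there are $x_0$ and $h>0$ with
\[
a_1:=u(x_0+h,t_1)+u(x_0-h,t_1)<2u(x_0,t_1)=:a_2 .
\]
Let $I$ be the largest subinterval of $[-b,b]$ centered at $x_0$. Since $f$ is odd, $\tilde u(x,t)=-u(2x_0-x,t)$ solves \eqref{eq} in the interior. The function $w=u-\tilde u$ on $I$ is symmetric about $x_0$.

We claim that $(w,\emptyset)$ is admissible. The maximum principle on $J\subset\inte I$ follows from Lemma \ref{lem:local}(b) with $v=u$. An interval $J\ne I$ contains at most one endpoint of $I$, and at least one endpoint of $I$ is $\pm b$. By the symmetry of $w$ we may therefore assume that $J\cap\partial I\subset\{\pm b\}$. The minimum principle on $J$ then follows from Lemma \ref{lem:local}(a) with $v=u$.

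The point $x_0$ is a peak at time $t_1$, so Lemma \ref{lem:peak} gives $a_2\le\max w(\cdot,0)\le2\max u_0$. Thus $u(x_0,t_1)\le\max u_0$, and \eqref{basic} yields $ct_1\le L+H/k$.
\end{proof}

\section{Large time behavior}\label{sec:large}

\subsection{The Legendre transform}
Once the solution is strictly convex, its slope can serve as a coordinate, as the normal angle does in \cite{GH,CCD}. Fix $t_0\ge0$ with $u(\cdot,t_0)\in\cC(2k/3,2k)$. By Theorem \ref{thm:main}(i), one $t_0$ works for all $u_0$ with $\osc u_0\le L$. Throughout this section $t\ge t_0$.

For $v\in C(I)$ write $v^\sharp(p)=\max_{x\in I}(px-v(x))$. The map $u_x(\cdot,t):(-b,b)\to\R$ is a locally bi-Lipschitz bijection. Its inverse $X=u^\sharp_p$ is continuous in $(p,t)$. Define
\[
z=W^\sharp-u^\sharp-ct,\qquad y=z_p=-b+\frac{G(p)}k-X,\qquad r=\frac{y_p}{g}=\frac1k-\frac1{\kappa_u(X,t)},
\]
and
\[
R(t)=\|r(\cdot,t)\|_\infty,\qquad F(r)=f\Big(\frac k{1-kr}\Big)-c,\qquad d(p)=\min\{G(p),A-G(p)\}.
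\]
Then $R\le1/(2k)$ and $S(t)=\|F(r(\cdot,t))\|_\infty$. By Lemma \ref{lem:reg}(b), $R$ and $K$ are nonincreasing. The identities $\kappa_u-k=k\kappa_ur$ and $y(\pm\infty,t)=0$, and Fubini's theorem, give respectively
\begin{equation}\label{KR}
\tfrac23k^2R\le K\le2k^2R,\qquad |y(p,t)|\le R(t)d(p),\qquad\int_\R d(p)\,dp\le M .
\end{equation}

\begin{lem}[The transformed problem]\label{lem:leg}\mbox{}
\begin{enumerate}
\item[(a)] For $x\in(-b,b)$,
\begin{equation}\label{sandwich}
z(W_x(x),t)\le u(x,t)-W(x)-ct\le z(u_x(x,t),t).
\end{equation}
The range $Z(t)$ of $u(\cdot,t)-W-ct$ is the closure of the range of $z(\cdot,t)$, and $Z(t)\subset Z(s)$ for $t\ge s$.
\item[(b)] The function $z$ is Lipschitz in $t$, uniformly in $p$, and $z_t=F(r)$ a.e.
\item[(c)] Let $\chi$ be absolutely continuous with $\chi_p\in L^1(\R)$ and $\chi(\pm\infty)=0$. Then $E(t)=\int_\R y^2\,dp$ and $N_\chi(t)=\int_\R y\chi\,dp$ are Lipschitz, and for a.e.\ $t$
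\begin{equation}\label{energy}
E'=-2\int_\R g\,rF(r)\,dp,\qquad N_\chi'=-\int_\R F(r)\chi_p\,dp .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $v(x)+v^\sharp(p)\ge px$, with equality at $p=v_x(x)$ when $v$ is convex. This gives \eqref{sandwich}. The transform reverses order, so $z(\cdot,t)$ takes its values in $Z(t)$. The inclusion $Z(t)\subset Z(s)$ follows from Theorem \ref{thm:cp}.

(b) Lipschitz continuity follows from \eqref{lip}. For a.e.\ $(p,t)$, the derivative $u^\sharp_t(p,t)$ exists and $u_t=f(\kappa_u)$ holds at $(X(p,t),t)$. The function $\sigma\mapsto u^\sharp(p,\sigma)+u(X(p,t),\sigma)$ is minimal at $\sigma=t$. Hence $u^\sharp_t=-f(\kappa_u)$, that is, $z_t=F(r)$.

(c) Integration by parts gives $N_\chi=-\int z\chi_p\,dp$, which proves the claims on $N_\chi$. It also gives
\[
E(t)-E(s)=-\int_\R\big(z(p,t)-z(p,s)\big)\big(r(p,t)+r(p,s)\big)g(p)\,dp,
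\]
so $E$ is Lipschitz. Divide by $t-s$ and let $s\to t$. For a.e.\ $t$, the difference quotients of $z$ converge to $F(r(\cdot,t))$ in $L^1(g\,dp)$. Also $r(\cdot,s)\to r(\cdot,t)$ weakly-$*$ in $L^\infty$, because $y$ is continuous. The formula for $E'$ follows.
\end{proof}

The next estimate refines the proof of Theorem \ref{thm:main}(i) by using the slopes at the two peaks.

\begin{prop}[Decay of the speed]\label{prop:key}
For $s\ge t_0$ let
\[
Y(s)=\sup_{\sigma\ge s}\|y(\cdot,\sigma)\|_\infty,\qquad B(s)=\int_\R\min\{Y(s),R(s)d(p)\}\,dp .
\]
Then
\begin{equation}\label{key}
(t-s)S(t)\le2B(s)\le2MR(s)\qquad\text{for all }t>s .
\end{equation}
\end{prop}

\begin{proof}
Write $\Gamma=\min\{Y(s),R(s)d\}$. This is a concave function of $G(p)$, and $|y(\cdot,\sigma)|\le\Gamma$ for $\sigma\ge s$. In particular, $Z(s)$ has length at most $B(s)$.

Let $\essinf\kappa_u(\cdot,t)<\kappa<k$. Take a point where $u(\cdot,t)$ is twice differentiable and $\kappa_u<\kappa$, and let $V$ be the tangent wave of curvature $\kappa$. At time $t$, the function $w(x,\sigma)=u(x,\sigma)-V(x)-f(\kappa)\sigma$ has a strict local maximum at this point. Its maximum over a small interval around the point therefore exceeds its values at both ends of that interval. This property survives a small horizontal translation of $V$. So we may assume that $\pm b\notin\partial I_V$, and that $w(\cdot,t)$ has an interior local maximum point $x_1$ which is a peak with $a_2=w(x_1,t)$.

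Let $I=I_V\cap[-b,b]$ and $\Sigma=\partial I\cap\partial I_V$. Lemma \ref{lem:peak} provides a peak $x_0$ at time $s$ which is a local maximum point. At a point of $\Sigma$, the slope of $u$ is finite and the outward slope of $V$ is infinite, so $w(\cdot,s)$ has a strict local minimum there. Hence $x_0\in\inte I$. We obtain
\[
p_0:=u_x(x_0,s)=V_x(x_0),\qquad p_1:=u_x(x_1,t)=V_x(x_1),\qquad w(x_1,t)\le w(x_0,s).
\]
Put $\zeta=W^\sharp-V^\sharp$. At a point where $u_x=V_x=p$, we have $u-V=V^\sharp(p)-u^\sharp(p)$. The last inequality therefore reads
\[
(c-f(\kappa))(t-s)\le\big(z(p_0,s)-z(p_1,t)\big)+\big(\zeta(p_1)-\zeta(p_0)\big).
\]
The first difference is at most $B(s)$ by Lemma \ref{lem:leg}(a). The derivative $\zeta_p$ is an affine function of $G(p)$, with $\zeta_p(p_0)=y(p_0,s)$ and $\zeta_p(p_1)=y(p_1,t)$. By concavity, $|\zeta_p|\le\Gamma$ between $p_0$ and $p_1$. So the second difference is also at most $B(s)$, and $(c-f(\kappa))(t-s)\le2B(s)$.

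If $k<\kappa<\esssup\kappa_u(\cdot,t)$, apply the same argument to $V+f(\kappa)\sigma-u$ with $\Sigma=\partial I\cap\{\pm b\}$. At points of $\Sigma$ it is now $u$ that has infinite outward slope, so the peak is again interior. We get $(f(\kappa)-c)(t-s)\le2B(s)$. Taking the supremum over $\kappa$ in both cases proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By part (i) and \eqref{KR}, $K$ and $R$ tend to $0$, uniformly over $u_0$ with $\osc u_0\le L$. The compact sets $Z(t)$ are nested and have diameter at most $MR(t)$. They shrink to a point $m$, and
\begin{equation}\label{DR}
D(t)\le MR(t).
\end{equation}
Finally, \eqref{key} gives $tS(t)\le4MR(t/2)$ for $t>2t_0$.
\end{proof}

\subsection{Rates of convergence}
The lower bounds come from the following solutions.

\begin{lem}[Slowly converging solutions]\label{lem:slow}
Let $G((u_0)_x)=k(x+b)+\vep(b^2-x^2)$ with $0<\vep\le k/(6b)$. Then one may take $t_0=0$, and $K\le2b\vep$. For every $t\ge0$,
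\begin{equation}\label{concave}
y\ge\frac dA\|y\|_\infty,\qquad|r|\le\frac yd,\qquad\int_\R|y_p|\,dp=2\|y\|_\infty,\qquad\int_\R y\,dp\le2D(t).
\end{equation}
\end{lem}

\begin{proof}
We have $u_0\in\cC(k-2b\vep,k+2b\vep)$, so the first assertions follow from Lemma \ref{lem:reg}(b).

Fix $x_0\in(-b,b)$, and let $V$ be the wave for which $G(V_x)$ is the tangent line at $x_0$ of the concave function $G((u_0)_x)$. This line is at least $0$ at $-b$ and at least $A$ at $b$. Hence $\min I_V\le-b$ and $\max I_V\le b$, and $u_0-V$ is nonincreasing on the common domain. Corollary \ref{cor:diff}(b) gives $u_x(x_0,h)\le V_x(x_0)=(u_0)_x(x_0)$ for all $h>0$.

Thus $u(\cdot,h)-u_0$ is nonincreasing. By Corollary \ref{cor:diff}(b) again, so is $u(\cdot,t+h)-u(\cdot,t)$. Since $u_t=f(\kappa_u)$ a.e., the function $G(u_x(\cdot,t))$ is concave for a.e.\ $t$, and by continuity for all $t$. Equivalently, $y(\cdot,t)$ is a concave function of $G(p)\in[0,A]$. It vanishes at both ends and its derivative in that variable is $r$. This gives the first three relations in \eqref{concave}. The last one holds because $\int y\,dp$ is the length of $Z(t)$.
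\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
(i) Increase $t_0$ so that $K(t_0)\le1$ and the hypothesis holds for $|s-k|\le K(t_0)$. By \eqref{KR} and \eqref{key},
\[
(t-s)\,\omega(K(t))\le C_0K(s)\quad\text{for }t>s\ge t_0,\qquad C_0=3M/k^2 .
\]
Define $t_{j+1}=t_j+C_02^{-j}/\omega(2^{-j-1})$ for $j\ge0$. By induction $K(t_j)\le2^{-j}$. Moreover,
\[
t_{j+1}-t_j\le4C_0\int_{2^{-j-2}}^{2^{-j-1}}\frac{ds}{\omega(s)} .
\]
If $t\ge t_0$ and $K(t)>0$, choose $j\ge1$ with $2^{-j}<K(t)\le2^{1-j}$. Then
\[
t<t_j\le t_0+4C_0\int_{K(t)/4}^1\frac{ds}{\omega(s)} .
\]
Hence $K(t)\le4\rho((t-t_0)/(4C_0))$. The bound on $D$ follows from \eqref{DR}.

(ii) Take the solution of Lemma \ref{lem:slow}, with $\vep$ so small that the hypothesis holds for $|s-k|\le2b\vep$. Then $|F(r)|\le\omega(2k^2|r|)$ along this solution. Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi\not\equiv0$. By \eqref{concave}, we have $N_\chi\le2D$, and $2k^2|r|\le C_1N_\chi$ on the support of $\chi$ for some constant $C_1$.

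By \eqref{energy}, the function $n=C_1N_\chi\ge0$ satisfies $n'\ge-C_2\,\omega(n)$, and $n(0)>0$. So $\int_{n(t)}^{n(0)}ds/\omega(s)\le C_2t$ as long as $n$ is positive. It follows that $n(t)\ge\rho(C_2t+C_3)$ for some $C_3\ge0$ and all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $\beta=F'(0)=k^2f'(k)$, so that $\lambda=\beta\mu$. Let $\eta(t)\ge0$ be the least number such that $|F(r)-\beta r|\le\eta(t)|r|$ for $|r|\le R(t)$. Then $\eta$ decreases to $0$. We write $\|y\|_\cV^2=\int y_p^2/g\,dp=\int gr^2\,dp$.

\underline{\textit{Step 1. Decay in $L^2$.}}
By \eqref{energy} and \eqref{mu}, for large $t$,
\begin{equation}\label{Edecay}
E'\le-2(\beta-\eta)\|y\|_\cV^2\le-2(\lambda-\mu\eta)E .
\end{equation}
Hence $\|y(\cdot,t)\|_{L^2}=O(e^{-\nu t})$ for all $\nu<\lambda$. If $\eta$ is integrable, this also holds for $\nu=\lambda$.

\underline{\textit{Step 2. From $L^2$ to the curvature.}}
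We claim that $\|y(\cdot,t)\|_{L^2}=O(e^{-\nu t})$ with $\nu>0$ implies $R(t)=O(e^{-\nu t})$. We have $|y(p,t)-y(q,t)|\le R(t)|G(p)-G(q)|$, and $G$ is uniformly continuous. Averaging over $q$ in a short interval, we find for each $\vep>0$ a constant $C_\vep$ with $\|y\|_\infty\le\vep R+C_\vep\|y\|_{L^2}$. Therefore
\[
Y(s)\le\vep R(s)+C_\vep'e^{-\nu s}.
\]
For large $s$ and any $P>0$, Proposition \ref{prop:key} gives
\[
\frac\beta2R(s+1)\le S(s+1)\le2B(s)\le4PY(s)+2R(s)\int_{|p|>P}d(p)\,dp .
\]
Choosing $P$ large and then $\vep$ small, we get $R(s+1)\le\frac12e^{-\nu}R(s)+Ce^{-\nu s}$. Iteration proves the claim.

With \eqref{KR} and \eqref{DR}, this gives the upper bound in (i). Under the hypothesis of (ii), we have $\eta\le CR^\delta$, which is integrable by what was just shown. A second use of Steps 1 and 2 gives $R(t)=O(e^{-\lambda t})$.

\underline{\textit{Step 3. The expansion.}}
Let $N=N_\psi$. Since $\psi$ is an eigenfunction, $\int r\psi_p\,dp=\mu N$. Since $\psi_p=-\mu g\varphi$ with $\varphi$ bounded, \eqref{energy} yields
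\begin{equation}\label{Neq}
|N'+\lambda N|\le C\eta\int_\R|y_p|\,dp .
\end{equation}
Assume the hypothesis of (ii). The right side is then $O(e^{-(1+\delta)\lambda t})$, so $e^{\lambda t}N(t)$ has a limit $a$.

Put $y^\perp=y-N\psi$ and $E^\perp=\|y^\perp\|_{L^2}^2=E-N^2$. Then $\|y\|_\cV^2=\mu N^2+\|y^\perp\|_\cV^2$. With $\mu_2>\mu$ from Lemma \ref{lem:spec}, we deduce from \eqref{energy} and \eqref{Neq} that
\[
(E^\perp)'\le-2\beta\|y^\perp\|_\cV^2+CR^{2+\delta}\le-2\beta\mu_2E^\perp+Ce^{-(2+\delta)\lambda t}.
\]
Hence $e^{2\lambda t}E^\perp\to0$, so $e^{\lambda t}y\to a\psi$ in $L^2(\R)$. The convergence also holds in $L^1(\R)$, because $|e^{\lambda t}y|\le Cd$.

Let $\bar z(t)=A^{-1}\int gz\,dp$. Since $z_p=y$, $\varphi_p=\psi$ and $\int g\varphi\,dp=0$, we obtain $e^{\lambda t}(z-\bar z)\to a\varphi$ uniformly. Since $\int gr\,dp=0$,
\[
\bar z'=\frac1A\int_\R g\,(F(r)-\beta r)\,dp=O(e^{-(1+\delta)\lambda t}).
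\]
As $\bar z(t)\in Z(t)$ tends to $m$, it follows that $e^{\lambda t}(z-m)\to a\varphi$ uniformly on $\R$. Finally, $|G(u_x)-G(W_x)|\le2bK(t)\to0$, and $\varphi\circ G^{-1}$ is uniformly continuous on $(0,A)$. The expansion now follows from \eqref{sandwich}.

\underline{\textit{Step 4. Optimality.}}
For the solution of Lemma \ref{lem:slow}, we have $N(0)>0$, and \eqref{concave} gives $\int|y_p|\,dp\le CN$. Estimate \eqref{Neq} did not use the hypothesis of (ii). It yields $N'\ge-(\lambda+C\eta)N$, and so
\[
2\|\psi\|_\infty D(t)\ge N(t)\ge N(0)\exp\Big(-\lambda t-C\int_0^t\eta\Big).
\]
Thus $t^{-1}\log D(t)\to-\lambda$. Under the hypothesis of (ii), $\eta$ is integrable and therefore $a>0$.
\end{proof}

\appendix
\section{The eigenvalue problem}

Let $\cV$ be the Hilbert space of locally absolutely continuous functions $y$ on $\R$ with $y(\pm\infty)=0$ and $\|y\|_\cV^2=\int y_p^2/g\,dp<\infty$. The minimum in \eqref{mu} is taken over $\cV$.

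\begin{lem}\label{lem:spec}
Assume (A2*). Then $\mu\ge1/M$, and \eqref{mu} has a positive minimizer $\psi$, unique up to sign. There is $\mu_2>\mu$ such that $\|y\|_\cV^2\ge\mu_2\|y\|_{L^2}^2$ for all $y\in\cV$ with $\int y\psi\,dp=0$. The function $\varphi=-\psi_p/(\mu g)$ is bounded and satisfies $\varphi_p=\psi$ and $\int g\varphi\,dp=0$.
\end{lem}

\begin{proof}
For $y\in\cV$, the Cauchy--Schwarz inequality gives $y_p\in L^1(\R)$ and
\[
|y(p)-y(q)|^2\le|G(p)-G(q)|\,\|y\|_\cV^2,\qquad y(p)^2\le d(p)\|y\|_\cV^2 .
\]
Hence $\mu\ge1/M$. By the Arzel\`a--Ascoli theorem and dominated convergence, $\cV$ embeds compactly in $L^2(\R)$. So the quadratic form has discrete spectrum and the minimum is attained.

If $\psi$ is a minimizer, so is $|\psi|$, and both solve $-(y_p/g)_p=\mu y$. By uniqueness for this ordinary differential equation, $|\psi|$ has no zero. Two minimizers thus cannot be orthogonal, so $\mu$ is simple. We take for $\mu_2$ the next eigenvalue.

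The equation gives $\varphi_p=\psi>0$, and $\psi(\pm\infty)=0$ gives $\int g\varphi\,dp=0$. Hence $\varphi$ is positive for large $p$, and it is concave there because $\varphi_{pp}=-\mu g\varphi$. For such $p>0$,
\[
\varphi_p(p)=\mu\int_p^\infty g\varphi\,dq\le\mu\varphi(p)\big(A-G(p)\big)+\mu\varphi_p(p)\int_p^\infty qg(q)\,dq .
\]
It follows that $\varphi_p\le2\mu(A-G)\varphi$ for large $p$. Since $A-G$ is integrable at $+\infty$, the function $\varphi$ is bounded above. The argument at $-\infty$ is symmetric.
\end{proof}

\end{document}
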